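# The theta divisor, the Casson–Walker invariant, and linearity in the surgery slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozsváth and Szabó used the theta divisor of a Heegaard surface to define an invariant $\widehat\theta\colon \mathrm{Spin}^c(Y)\to\mathbb Q$ of rational homology three-spheres, and proved that its average is half the Casson–Walker invariant. We give a shorter proof. The first part of the paper constructs $\widehat\theta$ by elementary localization. The second part identifies its average without evaluating an Alexander polynomial or an eta invariant: the Casson–Walker invariant is determined by the way in which a surgery depends on its framing.

## 1. Introduction

Let $Y$ be an oriented rational homology three-sphere, split into two handlebodies along a surface $\Sigma$. Each handlebody determines a torus in the Jacobian of $\Sigma$, and a class of degenerate metrics whose theta divisors miss that torus. Along a path of metrics from one class to the other, one counts the divisors which meet the first torus and later the second. The count depends on the path. In [OS2], Ozsváth and Szabó correct it by indices of Dirac operators to obtain a function $\widehat\theta$ on $\mathrm{Spin}^c(Y)$; the definition is recalled in Section 2. We reprove their two main results.

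**Theorem 1.1.** *The function $\widehat\theta\colon\mathrm{Spin}^c(Y)\to\mathbb Q$ is a topological invariant.*

**Theorem 1.2.** *For every oriented rational homology three-sphere $Y$,*
$$2\sum_{\mathfrak s\in \mathrm{Spin}^c(Y)}\widehat\theta(\mathfrak s)=|H_1(Y;\mathbb Z)|\,\lambda(Y).$$

Here $\lambda$ is Walker's invariant [W], which is twice Casson's on integral homology spheres. As in [OS2, §§7–8], its sign is fixed by $\lambda(L_{p,q})=-s(q,p)$, where $s$ is the Dedekind sum and $L_{p,q}$ is oriented as a quotient of $S^3\subset\mathbb C^2$. For us $L_{p,q}$ is $-p/q$ surgery on the unknot, so our surgery formulas differ by a sign from those printed in [OS2].

The original proof of Theorem 1.2 compares two complete formulas for $p/q$ surgery. It uses the calculation of $\theta$ for manifolds with $b_1=1$ from [OS1], the eta invariants of lens spaces, and an induction over Seifert manifolds to handle the divisibility of the longitude. We show that much less information is enough.

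For a framed knot $K\subset Y$, let $Y_K$ be the result of surgery, and let $\rho\in\mathbb Q$ be the linking number of $K$ with its push-off. Say that a real-valued invariant $f$ of rational homology spheres is *of Walker type* if, for each knot $K\subset Y$, the number
$$\rho\,\big(f(Y_K)-f(Y)\big)-\frac{\rho^2}{12}+\frac{|\rho|}{4}\tag{1}$$
is the same for all framings with $\rho\ne0$. Nothing is assumed about its value.

**Theorem 1.3.** *The invariant $\frac{2}{|H_1(Y)|}\sum_{\mathfrak s}\widehat\theta(\mathfrak s)$ is of Walker type and vanishes on $S^3$.*

**Theorem 1.4.** *The Casson–Walker invariant is the only invariant of Walker type which vanishes on $S^3$.*

Together these give Theorem 1.2. Theorem 1.1 is proved in Sections 3–5, Theorem 1.3 in Section 6, and Theorem 1.4 in Section 7. No result of [OS1] or [OS2] is assumed.

Several ideas do come from those papers: the role of spectral flow, the use of long necks, and the one-dimensional moduli space of a knot exterior with its map to a two-torus. We replace their analysis on manifolds with corners by the IMS localization formula [CFKS, §3.1] and a regluing device as in Bunke [Bu]. The four-manifold of a Heegaard triple is borrowed from [OS3].

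The closest relative of Theorem 1.4 is the folklore theorem that surgery triads generate all three-manifolds from $S^3$; see Culler [Cu] and Ni [Ni], who also discuss work of Baldwin and Bloom. We need a version which stays among rational homology spheres, and we prove it by induction on crossings. The Kirby moves involved are standard, and Polyak has used them as a deletion–contraction rule for chainmail links. Crossing-change formulas for $\lambda$ appear in [J, MP]. For analogues of Theorem 1.2 in Seiberg–Witten and Heegaard Floer theory, see [MW, Nic, R].

## 2. Definition of the invariant

Let $\Sigma$ be a closed oriented surface of genus $g$. Let $J=J(\Sigma)$ be the space of spin structures twisted by flat unitary line bundles, up to gauge. It is a torsor for $H^1(\Sigma;\mathbb R/\mathbb Z)$. A metric $h$ identifies $J$ with $\mathrm{Pic}^{g-1}(\Sigma)$, and so gives an Abel–Jacobi map
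$$\Theta_h\colon\mathrm{Sym}^{g-1}(\Sigma)\to J,$$
whose image is the theta divisor. The Dirac operator $\sqrt2(\bar\partial_B+\bar\partial_B^*)$ of a pair $(h,B)$ has kernel exactly when $B$ is on this divisor. Such pairs form the *wall* in $\mathrm{Met}(\Sigma)\times J$.

For a handlebody $U$ with $\partial U=\Sigma$, let $L(U)\subset J$ be the $g$-torus of connections which extend flatly over $U$. A *disk system* is a set of disjoint disks cutting $U$ into balls. Consider the metrics on $\Sigma$ whose theta divisor misses $L(U)$. We show in Section 3 that one path component of this set contains all metrics with sufficiently long necks along the boundary of a disk system. Its elements are called *$U$-allowable*. Put
$$\mathcal A(U)=\{U\text{-allowable metrics}\}\times L(U).$$

Let $Y=U_0\cup_\Sigma -U_1$ and $L_i=L(U_i)$. A path $\pi=(h_t,B_t)$, constant near its ends, is *admissible* if it runs from $\mathcal A(U_0)$ to $\mathcal A(U_1)$ and misses the wall. It determines a $\mathrm{Spin}^c$ structure on $Y$, whose first Chern class we always assume to be torsion.

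### The count

Suppose that $b_1(Y)=0$. Then $\mathrm{Spin}^c$ structures correspond to points $p\in L_0\cap L_1$. Choose an admissible path $\pi=(h_t,p+b_t)$, where $b_t\in H^1(\Sigma;\mathbb R)$ and $b_0=b_1=0$. A generic $b_t$ will do, since the wall has codimension two. The definition in [OS2] is the case $b_t=0$.

Put $\Theta_t=\Theta_{h_t}-b_t$, and consider the map
$$(s,t,D)\longmapsto\big(\Theta_s(D)\bmod L_0,\ \Theta_t(D)\bmod L_1\big)\in J/L_0\times J/L_1,\qquad 0\le s\le t\le1 .$$
At a zero, $\tau\mapsto\Theta_\tau(D)$ for $\tau\in[s,t]$ is a path from $L_0$ to $L_1$. It is homotopic through such paths to exactly one constant path. Let $\theta(\pi)$ be the total local degree of the zeros for which this constant is $p$. These zeros avoid the boundary of the domain, so $\theta(\pi)$ is stable under $C^0$-small changes of $\Theta_t$.

The target is oriented by its covering $J$. We give $J$ its complex orientation multiplied by a universal sign $\varepsilon$. This sign is fixed in Proposition 3.3 so that $\theta$ jumps by the spectral flow, as required in [OS2].

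### The correction terms

Let $Y$ be a closed three-manifold with a metric and a $\mathrm{Spin}^c$ connection. Suppose that $c_1$ is torsion and the Dirac operator is invertible. Put
$$\xi(Y)=\operatorname{ind}_{\mathbb C}\mathcal D_W-\frac{c_1^2-\sigma(W)}8,\tag{2}$$
where $W$ is a $\mathrm{Spin}^c$ four-manifold with cylindrical end $Y$, and $c_1^2$ is computed in rational cohomology. By [APS], this does not depend on $W$. It is additive over components, changes sign with the orientation, and changes by the spectral flow $\mathrm{SF}$ along a path of metrics and connections.

A *filling* of $(h,B)\in\mathcal A(U)$ consists of a metric on $U$ with product collar inducing $h$, and a connection $A+a$. Here $A$ is the flat extension of $B$, and $a$ is an imaginary one-form supported in the interior. The Dirac operator of a filling is taken on the manifold $U^+$ obtained by attaching a cylindrical end. The filling is *regular* if this operator is invertible.

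To normalize the correction term for handlebodies, fix an even convex function $\varphi\ge0$ which vanishes on a small interval about zero and tends to infinity. The *cap* is the half-ball
$$C=\{x_1^2+x_2^2+\varphi(x_3)+\varphi(x_4)=1,\ x_3\geq 0,\ x_4\ge0\}\subset\mathbb R^4 .$$
It has non-negative curvature and is a product near its two faces. Each face is a rotationally symmetric disk $\mathbb D$. A *standard ball* is $C\cup(\mathbb D\times[-T,T])\cup C$, with the trivial connection.

Data $\wp=(\text{metric},A+a)$ on $U$ are *adapted* to a disk system if each disk has a neighborhood $\mathbb D\times[-1,1]$ on which $a=0$. Let $\wp_T$ denote the result of stretching these necks, and $\wp_\infty$ the complete manifold in which all the necks and the boundary collar are infinite. Cutting each neck of $\wp_T$ in the middle and attaching caps gives data $\wp_T^\bullet$ on a union of balls.

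**Proposition 2.1.** *There is a unique integer-valued function $\xi^\circ$ of regular fillings, additive over components, such that:*

1. *it changes by the spectral flow along any path of fillings;*
2. *it vanishes on standard balls;*
3. *if $\wp$ is adapted and the operator of $\wp_\infty$ is invertible, then $\xi^\circ(\wp_T)=\xi^\circ(\wp_T^\bullet)$ once all the necks are long.*

These are the properties which characterize $\xi^\circ$ in [OS2]. The proof is in Section 4.

Given an admissible path $\pi$, choose regular fillings $\wp_0,\wp_1$ of its endpoints. Join them by $[0,1]\times\Sigma$, with metric $(\mu\,dt)^2+h_t$ and connection $B_t$. For large $\mu$, set
$$c(\pi)=\xi^\circ(\wp_0)-\xi^\circ(\wp_1)-\xi(Y).$$
The second term has a minus sign because $U_1$ enters $Y$ with reversed orientation. When $b_1(Y)=0$ and $p$ corresponds to $\mathfrak s$, the invariant is
$$\widehat\theta(\mathfrak s)=\theta(\pi)+c(\pi).$$

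## 3. The Dirac operator on the cylinder

We begin with two general tools. Say that a Dirac operator $\mathcal D$ on a complete manifold has *gap* $\delta>0$ on an open set if $\|\mathcal D\psi\|\ge\delta\|\psi\|$ for all $\psi$ compactly supported there. A gap everywhere is equivalent to invertibility, and a gap outside a compact set makes $\mathcal D$ Fredholm. If $\sum\chi_j^2=1$, then
$$\sum_j\|\mathcal D(\chi_j\psi)\|^2=\|\mathcal D\psi\|^2+\sum_j\big\||d\chi_j|\,\psi\big\|^2 .$$
So a common gap on the sets of a cover gives a gap on their union, provided that the $\chi_j$ vary slowly. We call this *localization*.

A gap on $F$ gives one on $\mathbb R^k\times F$. When the curvatures are bounded, the Lichnerowicz formula gives $\|\nabla\psi\|\le \mathrm{const}\,(\|\mathcal D\psi\|+\|\psi\|)$, so a gap survives $C^1$-small changes of metric and connection. In particular, suppose that $(h_t,B_t)$ misses the wall, and extend it constantly to $t\in\mathbb R$. Localizing to slabs of width $\sqrt\mu$ shows that the operator on $\mathbb R\times\Sigma$ has a gap independent of large $\mu$.

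**Lemma 3.1.** *Suppose that $M$ contains two disjoint copies of a collar $N\times[-T,T]$, with the same metric and connection. Let $M'$ be obtained by cutting both along $N\times0$ and regluing crosswise. Then $\mathcal D_{M'}$ is unitarily equivalent to $\mathcal D_M+O(1/T)$.*

*Consequently, consider a path of such operators with gap $\delta$ outside a compact set, whose endpoints have gap $\delta$ everywhere. If $\delta T$ is large, regluing preserves the invertibility of the endpoints and the spectral flow.*

*Proof.* Over the collars, a spinor is a pair $(\psi_1,\psi_2)$. Multiply it by a path in $U(2)$ from the identity to the transposition matrix, spread over $[-T,T]$. This gives a unitary map to spinors on $M'$, which commutes with $\mathcal D$ up to a bundle map of norm $O(1/T)$. A perturbation of norm less than $\delta$ preserves both gaps, and hence the spectral flow. ∎

**Lemma 3.2.** *Insert necks in $\Sigma$ along disjoint curves, on each of which $B$ is the bounding spin structure. Let $\Sigma_\infty$ be the surface with infinite necks. Suppose that the Dirac operator on its conformal compactification is invertible. Then $\Sigma_\infty$, and all the surfaces with sufficiently long necks, have a common gap. This holds uniformly in compact families.*

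*Proof.* The bounding circle has a gap, so the operator on $\Sigma_\infty$ is Fredholm. By conformal invariance, each component of an $L^2$ harmonic spinor is, up to conjugation, a holomorphic section $f(z)\sqrt{dz}$ with $\int|f|^2|z|^{-1}<\infty$ near each puncture. It therefore extends over the punctures, and so vanishes. Localization gives the rest. ∎

The sphere has no harmonic spinors. Hence long necks along a disk system make the theta divisor miss $L(U)$. Two metrics with long necks along the same system can be joined through such metrics, by linear interpolation and further stretching. If one system contains another, we may stretch along both. Any two systems are related by adding and removing disks, since complete systems are related by handleslides. This justifies the definition of allowable metrics.

Now let $H=(h,B)\colon[0,1]^2\to\mathrm{Met}(\Sigma)\times J$ be a map whose boundary misses the wall. Its *wall-crossing number* $w(H)$ is the total local degree of the zeros of
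$$(u,t,D)\longmapsto\Theta_{h(u,t)}(D)-B(u,t).$$

**Proposition 3.3.** *For one universal choice of $\varepsilon$, and large $\mu$, the operators on $\mathbb R\times\Sigma$ given by the paths $H(u,\cdot)$ have spectral flow $w(H)$.*

*Proof.* Both numbers are invariant under homotopies which keep the boundary off the wall. Both vanish if $H$ misses the wall. Both are additive under subdivision of the square along lines missing the wall. For subdivision in the $t$-direction, this follows from Lemma 3.1, regluing with a product cylinder.

By Sard's theorem, a small translation of $B$ makes all the zeros nondegenerate. At such a zero $d\Theta_h$ is injective, so $h^0(D)=1$. Nearby, the wall is a smooth submanifold of codimension two, transverse to $\{h\}\times J$. After subdividing and deforming, we may therefore assume that $h$ is constant and that
$$Q(z)=\bar\partial_{B_0}+za,\qquad z=u+it\ \text{ in a small square about }0 .$$
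Here $a$ is a harmonic $(0,1)$-form. Transversality says that the induced map of lines $a_0\colon\ker\bar\partial_{B_0}\to\operatorname{coker}\bar\partial_{B_0}$ is nonzero. This disk is holomorphic, so its local degree is $+1$ for the complex orientation. A zero of the other sign is obtained by reversing $u$.

Up to a constant factor and a rescaling of $\mu$, the operator on the cylinder is
$$\begin{pmatrix}i\mu^{-1}\partial_t&Q^*\\ Q&-i\mu^{-1}\partial_t\end{pmatrix}.$$
Its square is $-\mu^{-2}\partial_t^2+\operatorname{diag}(Q^*Q,QQ^*)+O(1/\mu)$. Deform $a$ linearly to the rank-one operator $a_0$. For small $z\ne0$, the operator $Q(z)$ stays invertible, because its Schur complement is $za_0+O(|z|^2)$. So the spectral flow does not change.

The operator is now the sum of an invertible one and a $2\times2$ system $\mathcal D_u$ with $Q=u+if(t)$, where $f$ increases from a negative to a positive constant. Since $\mathcal D_u^2=\mathcal D_0^2+u^2$, there is kernel only at $u=0$. It is spanned by $(1,-1)e^{-\mu\int f}$, which has eigenvalue $-u$ for $\mathcal D_u$. Thus the spectral flow is a sign depending only on the conventions for Clifford multiplication. We take $\varepsilon$ to be this sign. ∎

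**Proposition 3.4.** *Let $H$ be a homotopy between admissible paths $\pi$ and $\pi'$, whose endpoints stay in $\mathcal A(U_0)$ and $\mathcal A(U_1)$. Cover the endpoints by paths of fillings with regular ends. For large $\mu$, the operators on $Y$ associated to $\pi$ and $\pi'$ are invertible, and*
$$\xi(Y,\pi')-\xi(Y,\pi)=\mathrm{SF}(U_0^+)+w(H)-\mathrm{SF}(U_1^+).$$
*If $b_1(Y)=0$ and $H=(h_{u,t},\,p+b_{u,t})$ with $b_{u,0}=b_{u,1}=0$, then $\theta(\pi')-\theta(\pi)=w(H)$.*

*Proof.* Regluing turns $U_0^+\sqcup(\mathbb R\times\Sigma)\sqcup-U_1^+$ into the union of $Y$ and two product cylinders. The product cylinders are invertible for every $u$, so the first claims follow from Lemma 3.1 and Proposition 3.3.

For the last claim, take the zeros of class $p$ in $[0,1]\times\{s\le t\}\times\mathrm{Sym}^{g-1}(\Sigma)$. The total degree on the boundary is zero. The faces $s=0$ and $t=1$ contain no zeros, by allowability. The faces $u=1$ and $u=0$ contribute $\theta(\pi')-\theta(\pi)$. The diagonal, as a boundary of $\{s\le t\}$, is oriented by increasing $t$, so the face $s=t$ contributes $-w(H)$. ∎

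## 4. The correction term for handlebodies

We first note that the operators in Proposition 2.1 behave as expected. The operator of a filling is Fredholm, since its end has a gap. By Lemma 3.2, the disk $\mathbb D^+$ with a cylindrical end has a gap. The ends of $\wp_\infty$ are modelled on $\mathbb R\times\Sigma_\infty$ and $\mathbb R\times\mathbb D^+$. These overlap in regions $S^1\times[0,\infty)^2$, where we use angular cutoff functions. So $\wp_\infty$ is Fredholm by localization. The same holds for the completed cap, which is invertible by the Lichnerowicz formula.

Invertibility can always be arranged by a small change of $a$ in a prescribed open set. Indeed, a nonzero harmonic spinor $\psi$ does not vanish identically on that set, by unique continuation. Choose $a'$ supported there with $\langle a'\cdot\psi,\psi\rangle\ne0$. Adding a small multiple of $a'$ lowers the dimension of the kernel.

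**Proof of Proposition 2.1.** On a ball, the fillings form a convex set up to gauge, so (1) and (2) define $\xi^\circ$. The identification with a standard ball is unique up to isotopy, by Cerf's theorem.

Now fix a disk system in $U$. If $\wp_\infty$ is invertible, localization gives $\wp_T$ and $\wp_T^\bullet$ a common gap once all the necks are long, whatever their relative lengths. Along any path of adapted data, Lemma 3.2 gives a common gap on the cylindrical ends. Take the union of $\wp_T$ with one standard ball for each disk, and reglue along the collars $\mathbb D^+\times[-T,T]$. The result is $\wp_T^\bullet$. So, along any path of adapted data with invertible limits at its ends,
$$\mathrm{SF}(\wp_T,\wp_T')=\mathrm{SF}(\wp_T^\bullet,\wp_T'^\bullet)\quad\text{for long necks.}\tag{3}$$

Next, we check that loops of fillings have no spectral flow. Since $\mathcal A(U)$ is a product, there are two cases. A loop in $L(U)$ can be realized by adapted data, and then (3) applies. For a loop of allowable metrics, choose $U_1$ with $U\cup-U_1=S^3$. As $\mathrm{Met}(\Sigma)$ is convex, there is a homotopy $H$ from an admissible path to itself in which the initial metric traverses the loop and the other end stays fixed. The two formulas of Proposition 3.4 give $\mathrm{SF}(U^+)+w(H)=0$ and $w(H)=0$.

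We may therefore define $\xi^\circ$ by imposing (1) together with one instance of property (3). Any two sets of adapted data are joined by a path, so Equation (3) gives all the other instances for this disk system.

It remains to add a disk to the system. For this it suffices to know property (3) for a ball cut along a single disk. By Equation (3), we need only check it for a standard ball, where both sides vanish. ∎

The choice of cap is immaterial, so $\xi^\circ$ is the function of [OS2]. Indeed, deforming the cap adds to (3) only the spectral flow of the doubled caps, and this is zero because they have orientation-reversing isometries. By uniqueness, $\xi^\circ$ changes sign with the orientation.

Propositions 2.1 and 3.4 now give the following.

**Corollary 4.1.** *The number $c(\pi)$ is independent of the fillings and of large $\mu$. For a homotopy as in Proposition 3.4,*
$$c(\pi')-c(\pi)=-w(H).$$
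*In particular, $\widehat\theta(\mathfrak s)$ depends only on $\mathfrak s$ and the Heegaard splitting.*

We will need two cases in which $c$ vanishes.

**Lemma 4.2.** *We have $c=0$ for a constant path when $U_0=U_1$. We also have $\theta=c=0$ for the constant paths of the genus one splitting of $S^3$.*

*Proof.* In the first case, use the same filling twice. The $\xi^\circ$ terms cancel, and $\xi=0$ because the double has an orientation-reversing symmetry.

In genus one, the theta divisor is the odd spin structure for every metric, and it lies on no $L(U)$. So $\theta=0$, and $c$ is independent of the metric. Take the square torus with fillings $S^1\times\mathbb D$. These are regular by the Lichnerowicz formula, for every length of $S^1$, and $\xi^\circ=0$ by properties (2) and (3). Reflection in one circle factor extends to an orientation-reversing isometry of $S^3$, so $\xi=0$. ∎

## 5. Stabilization

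Let $V_0\cup_E-V_1$ be the genus one splitting of $S^3$, and let $e$ be the point $L(V_0)\cap L(V_1)$. Fix a metric on $E$ and an admissible path $\pi$ for $(U_0,U_1)$. Isotopies and conformal changes do not move the theta divisor. We may thus assume that all our metrics contain a fixed copy of $\mathbb D$, centered at a point called $o$ on either surface. Replacing these two disks by a neck of length $T$ gives a path $\pi\#_Te$ on $\Sigma\#E$, whose Jacobian is $J(\Sigma)\times J(E)$.

**Proposition 5.1.** *For large $T$, the path $\pi\#_Te$ is admissible for $(U_0\natural V_0,U_1\natural V_1)$, and $c(\pi\#_Te)=c(\pi)$. When $\theta(\pi)$ is defined, $\theta(\pi\#_Te)=\theta(\pi)$.*

*Proof.* By Lemma 3.2, the path misses the wall. Apply the same lemma along paths joining the end metrics, and the metric on $E$, to metrics with long necks. This shows that the end metrics are allowable.

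*The correction term.* Choose fillings which contain a cap at $o$ and are invertible when the connecting neck is infinite. By localization, the gaps and the scale $\mu$ can be taken independent of $T$. For each of the three terms $f$ in the definition of $c$, consider
$$f(M\#M')-f(M\#O)-f(O\#M').$$
Here $M$ and $M'$ are the two sides of the neck, coming from $\Sigma$ and $E$. The piece $O$ is a cap in the case of $\xi^\circ$, and is $C\cup([0,1]\times\mathbb D)\cup C$ in the case of $\xi$. In both cases $f(O\#O)=0$.

By Lemma 3.1, this difference does not change when the data on $M$ or $M'$ are deformed away from the neck. For $\xi^\circ$, deform both to adapted data; the difference then vanishes by property (3). For $\xi$, the piece $M'$ is a ball, so we can deform it to $O$, and again the difference vanishes. Attaching $O$ does not change the conformal type of the surface. Hence $c(\pi\#_Te)=c(\pi)+c(e)$, and $c(e)=0$ by Lemma 4.2.

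*The count.* For $g=0$ both counts vanish, so let $g\ge1$. Collapsing the middle of the neck gives maps $\kappa_1,\kappa_2$ from $\Sigma\#E$ to $\Sigma$ and $E$. We claim that the Abel–Jacobi maps converge, uniformly in $t$, to
$$\Theta^\infty(D)=\big(\mathcal O(\kappa_1D-o),\ \mathcal O(\kappa_2D-g\,o)\big)\in \mathrm{Pic}^{g-1}(\Sigma)\times\mathrm{Pic}^0(E).$$

Up to translation, an Abel–Jacobi map is given by integrating harmonic one-forms. A harmonic form on either summand decays exponentially along the neck. Cutting off its primitive in the middle gives a closed form on $\Sigma\#E$ with exponentially small coderivative. The geometry is bounded, and the first nonzero eigenvalue of the Laplacian is at least a constant times $T^{-2}$. So this form differs from a harmonic one by the differential of a uniformly small function. This proves the claim up to translation.

The image of $\Theta^\infty$ is the set where the operator on one of the two summands has kernel. By Lemma 3.2, any limiting translation carries this set into itself. A theta divisor is preserved by no nonzero translation, so the claim follows.

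We may therefore compute the count using $\Theta^\infty$. At a zero, the second component equals $e\ne0$, so $D$ has a point in $E-o$. Then $\kappa_1D-o$ is effective, and gives a zero for $\Sigma$. After a generic small translation, no zero for $\Sigma$ contains $o$, as this is a condition of codimension two. Hence $D$ has exactly one point on the side of $E$ and none on the collapsed circle. Near such divisors, $\Theta^\infty$ is the product of the map for $\Sigma$ with the isomorphism $E\to\mathrm{Pic}^0(E)$. So the zeros correspond, with the same classes and degrees. ∎

**Proof of Theorem 1.1.** Combine Corollary 4.1 and Proposition 5.1 with the Reidemeister–Singer theorem. ∎

## 6. A surgery formula for $\widehat\theta$

We first describe how $c$ changes when a handlebody is replaced. Let $U_0,U_1,U_2$ bound $\Sigma$, and put $Y_{ij}=U_i\cup-U_j$. Let $\Omega$ be a disk with three strip-like ends. Attaching $\mathbb R\times U_i$ to $\Omega\times\Sigma$ along the three boundary lines gives a four-manifold $W$ with ends $Y_{02}$, $-Y_{01}$ and $-Y_{12}$. A map $\Omega\to J$ which takes the $i$-th line into $L(U_i)$ determines a $\mathrm{Spin}^c$ structure on $W$.

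Suppose that $\pi$ is admissible for $(U_0,U_1)$ and ends at a point $P\in\mathcal A(U_1)\cap\mathcal A(U_2)$. Choose $\phi\colon\Omega\to[0,1]$ equal to $0$ near the first line and $1$ near the other two. On the ends $Y_{01}$ and $Y_{02}$, let $\phi$ depend only on the transverse coordinate; on the end $Y_{12}$, let $\phi=1$.

**Lemma 6.1.** *For the $\mathrm{Spin}^c$ structure given by $\pi\circ\phi$,*
$$c_{02}(\pi)=c_{01}(\pi)+c_{12}(P)+\frac{c_1^2-\sigma(W)}8 .$$

*Proof.* Give $\Omega$ a metric which is a product on the ends and near the boundary, and scale it by $\mu$. Use $\pi\circ\phi$ on the fibers $\Sigma$, and a fixed regular filling on each $U_i$. For large $\mu$, the manifold $W$ is locally $C^1$-close to $\mathbb R^2\times\Sigma$ or $\mathbb R\times U_i^+$, and these models have a common gap. By localization, the index on $W$ is zero. Now apply (2); the $\xi^\circ$ terms cancel. ∎

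**Proof of Theorem 1.3.** Lemma 4.2 gives $\widehat\theta(S^3)=0$. Fix a knot $K\subset Y$ with meridian $m$, and two framings $l$ and $l'=l+km$. Their linking numbers $\rho_l$ and $\rho_{l'}=\rho_l+k$ are assumed nonzero. Write $Y_\nu$ for the filling of slope $\nu$, and put
$$Y_m=Y,\qquad \rho_m=1,\qquad N=|H_1(Y)|,\qquad S(Y_\nu)=\sum_{\mathfrak s}\widehat\theta(Y_\nu,\mathfrak s).$$

*Step 1: Flat connections on the exterior.* A handle decomposition of the exterior gives a splitting with $\Sigma=\Sigma'\#E$ and $U_1=U'\natural V_m$, where $K$ is the core of the solid torus $V_m$. Replacing $V_m$ by the solid torus $V_\nu$ with meridian $\nu$ gives a splitting of $Y_\nu$.

Let $x,y\in\mathbb R/\mathbb Z$ be the holonomies along $m$ and $l$ on $J(E)$, measured from the odd spin structure. Regard each slope as a linear function on $J(E)$, so that $m=x$, $l=y$ and $l'=y+kx$. Then $L(V_\nu)$ is the circle $\gamma_\nu=\{\nu=\frac12\}$, which we co-orient by $d\nu$. Put
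$$\Lambda=L(U')\times J(E),\qquad R=L_0\cap\Lambda .$$
The set $R$ consists of the flat connections on the exterior of $K$. It is a union of circles, which we orient by $x$, and $d\nu=\rho_\nu\,dx$ along it. Its points with $\nu=\frac12$ are the $\mathrm{Spin}^c$ structures of $Y_\nu$. There are $N|\rho_\nu|$ of them.

Cut $R$ at $x=0$ into $N$ closed arcs, each with coordinate $u=x-\frac12\in[-\frac12,\frac12]$. Let $\nu\in\{l,l'\}$, and let $z$ be a point with $\nu(z)=\frac12$ on an arc with midpoint $z_0$. Let $v$ be obtained from $z_0$ by adding $\rho_\nu u(z)$ to the coordinate $y$. Then $z_0,z,v$ span an affine triangle $\Delta_z\subset\Lambda$, whose sides lie in $R$, $L(U'\natural V_\nu)$ and $L(U_1)$.

The projection of $\Delta_z$ to $J(E)$ has area $\frac12|\rho_\nu|u(z)^2$. It misses the origin, since it meets $\{x=0\}$ at most in $z$. Fix a small neighborhood $G$ of the origin, disjoint from these finitely many triangles and from the three circles $\gamma_\nu$.

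*Step 2: The moduli space of the exterior.* Let $h_1$ be the connected sum, with a long neck, of a $U'$-allowable metric and a metric on $E$. By Lemma 3.2, Proposition 5.1 and Lemma 4.2, we can arrange that:

* $h_1$ is allowable for all three handlebodies $U'\natural V_\nu$;
* its theta divisor meets $\Lambda$ only over $G$;
* at each vertex $v$, the constant path $(h_1,v)$ has $c=0$ for the pair $(U_1,U'\natural V_\nu)$.

For the last point, note that this path is a stabilization of a constant path for $(U',U')$.

Join a $U_0$-allowable metric to $h_1$. Choose $b_t$ so that $\Theta_t$ misses all the $\mathrm{Spin}^c$ structures of the three manifolds $Y_\nu$. Approximate $\Theta_t$ by a smooth family in general position; this changes none of the degrees used below. Then
$$\mathcal M=\{(s,t,D)\mid s\le t,\ \Theta_s(D)\in L_0,\ \Theta_t(D)\in\Lambda\}$$
is a compact one-manifold, and it maps to $J(E)$ by the second component of $\Theta_t(D)$.

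Orient $J/L_0\times J/\Lambda$ so that $dx$ followed by this orientation is the orientation of $J$. Orient $\mathcal M$ as a fiber of a map to this torus, with the fiber direction first. Since $d\nu=\rho_\nu\,dx$ on $R$, the definition of $\theta$ gives
$$\mathcal M\cdot\gamma_\nu=\operatorname{sign}(\rho_\nu)\sum_{\mathfrak s}\theta(Y_\nu,\mathfrak s).\tag{4}$$

There is no boundary at $s=0$, and the boundary at $t=1$ maps into $G$. The boundary at $s=t$ gives points $r_j\in R$ with signs $\epsilon_j$, the local degrees of $(t,D)\mapsto\Theta_t(D)\in J/L_0\times J/\Lambda$. Suppose that $z(u)$ moves positively along $R$. Then the homotopy $(h_t,z(u)+b_t)$ has wall-crossing number $-\epsilon_j$ at $r_j$, because $z(u)$ enters the definition of $w$ with a minus sign.

*Step 3: The correction terms.* Write $c(Y_\nu,z)$ for the correction term of the path $(h_t,z+b_t)$. On each arc of $R$, let $n$ be the step function which equals $c(Y,z_0)$ at the midpoint and jumps by $\epsilon_j$ at $r_j$. We claim that, for $\nu\in\{l,l'\}$ and $\nu(z)=\frac12$,
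$$c(Y_\nu,z)=n(z)+\frac{\rho_\nu}2u(z)^2-\frac{\operatorname{sign}\rho_\nu}8 .\tag{5}$$

Let $\pi$ be the path $(h_t,z_0+b_t)$ followed by the segment from $z_0$ to $v$ at the metric $h_1$. Apply Lemma 6.1 with $U_2=U'\natural V_\nu$. We have $c_{12}=0$. Retracting the segment shows that $c_{01}(\pi)=c(Y,z_0)$.

Next, slide $z_0$ to $z$ along $R$, and $v$ to $z$ along the remaining side of $\Delta_z$. The triangle misses the theta divisor of $h_1$, so Corollary 4.1 and Step 2 give
$$c(Y_\nu,z)=c_{02}(\pi)+n(z)-n(z_0).$$

It remains to compute $c_1^2$ and $\sigma(W)$. Filling the end $Y_{12}=\#^{g-1}(S^1\times S^2)$ with $\natural^{g-1}(S^1\times D^3)$ turns $W$ into the two-handle cobordism from $Y$ to $Y_\nu$ [OS3, §4]. So the intersection form has rank one and the sign of $\rho_\nu$.

The map $\Omega\to J$ is homotopic to a parametrization of $\Delta_z$ which is constant on the ends. In terms of closed forms $\eta_i$ representing a basis of $H^1(\Sigma;\mathbb Z)$, the resulting Chern form is $\pm2\sum dB_i\wedge\eta_i$. Its square vanishes on the pieces $\mathbb R\times U_i$. On $\Omega\times\Sigma$, it integrates to $\pm8$ times the symplectic area of $\Delta_z$. As $L(U')$ is Lagrangian, this is the area of the projection to $J(E)$. Thus $|c_1^2|=4|\rho_\nu|u(z)^2$, and the sign is that of the intersection form. This proves (5).

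*Step 4: Linearity.* Consider the real one-chain $\mathcal C=\mathcal M+nR$ in $J(E)$. By (4) and (5), we have $\mathcal C\cdot\gamma_m=S(Y)$ and, for $\nu\in\{l,l'\}$,
$$\operatorname{sign}(\rho_\nu)\,S(Y_\nu)=\mathcal C\cdot\gamma_\nu+\frac{|\rho_\nu|}2\sum_{z\in R,\ \nu(z)=1/2}u(z)^2-\frac{N|\rho_\nu|}8 .\tag{6}$$

The jumps of $n$ cancel the boundary points $r_j$ of $\mathcal M$. So $\partial\mathcal C$ is supported in $G\cup\{x=0\}$. It has no mass at $(0,\frac12)$: at a point of $R$ over $(0,\frac12)$, Equation (5) holds for both adjacent arcs, so $n$ does not jump there.

Let $\langle\,\cdot\,\rangle$ denote the representative in $(-\frac12,\frac12)$. The function $\langle y\rangle+k\langle x\rangle-\langle y+kx\rangle$ is locally constant off the three circles, with jumps $\gamma_{l'}-\gamma_l-k\gamma_m$. It vanishes on the support of $\partial\mathcal C$. Therefore
$$\mathcal C\cdot\gamma_{l'}=\mathcal C\cdot\gamma_l+k\,S(Y).\tag{7}$$

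To evaluate the sum in (6), write $u^2=\frac1{12}+\beta(x)$, where $\beta$ is the periodic function equal to $x^2-x+\frac16$ on $[0,1]$. It has mean zero, and $\beta''=2-2\delta_0$. Integrate the product of the $x$-derivatives of $\beta(x)$ and $\beta(\nu+\frac12)$ over the closed manifold $R$, by parts in both ways. This gives
$$|\rho_\nu|\sum_{\nu=1/2}\beta(x)=\sum_{x=0}\beta\big(y+\tfrac12\big).$$
The right side does not depend on $\nu$. So the middle term of (6) is $N\rho_\nu^2/24$ plus a constant.

Together with (7), this shows that
$$\operatorname{sign}(\rho_\nu)S(Y_\nu)-\rho_\nu S(Y)-\frac{N\rho_\nu^2}{24}+\frac{N|\rho_\nu|}8$$
is the same for $l$ and $l'$. Multiplying by $2/N$ and using $|H_1(Y_\nu)|=N|\rho_\nu|$ gives the expression (1). ∎

## 7. A characterization of the Casson–Walker invariant

Let $X$ be an oriented three-manifold with torus boundary and the rational homology of a circle. Choose a basis $m,\ell$ of $H_1(\partial X)$, oriented as for a knot in $S^3$, with $\ell$ rationally null-homologous. The filling $X_{p/q}$ along $pm+q\ell$ is a rational homology sphere exactly when $p\ne0$.

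Suppose that $p,p'>0$ and $pq'-p'q=\epsilon=\pm1$. Then $X_{p'/q'}$ is a framed surgery on the core of $X_{p/q}$, and
$$\rho=\frac{\epsilon p'}p,\qquad \frac{q'}{p'}-\frac qp=\frac1{p^2\rho}.\tag{8}$$

We use Walker's surgery formula [W, p. 82] only in the following weak form. There are constants $A$ and $B$, depending on $X$ and $m$, such that
$$\lambda(X_{p/q})=A+B\,\frac qp+s(q,p)\qquad(p>0).$$
By Dedekind reciprocity,
$$s(q',p')-s(q,p)=\epsilon\big(s(p,p')+s(p',p)\big)=\frac\rho{12}-\frac{\operatorname{sign}\rho}4+\frac{1+p^{-2}}{12\rho}.$$
With (8), this shows that $\lambda$ is of Walker type.

Now let $f$ be of Walker type with $f(S^3)=0$, and put $\delta=f-\lambda$. Then $\delta(S^3)=0$, and $\rho\,(\delta(Y_K)-\delta(Y))$ is independent of the framing. We must show that $\delta=0$.

**Lemma 7.1.** *The number $\delta(X_{p/q})$ is an affine function of $q/p$. In particular, if it vanishes for two distinct slopes, then it vanishes for all slopes with $p\ne0$.*

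*Proof.* Call two slopes adjacent if they meet once. By (8), the graph of $\delta$ over a slope and its adjacent slopes lies on a line. The lines belonging to two adjacent slopes have two points in common, so they coincide. Finally, the Farey graph remains connected when the vertex $\ell$ is removed, because the neighbors of $\ell$ form a connected chain. ∎

Call an unframed link in $S^3$ *null* if $\delta$ vanishes on every integral surgery on it which is a rational homology sphere.

It is enough to check this when all the framings are large. Indeed, take framings for which the linking matrix has nonzero determinant, and vary one of them. The determinant is a nonzero affine function of that framing, so two large values give rational homology spheres. Lemma 7.1 then lets us make the framings large one at a time.

**Lemma 7.2.** *Let $L_+$ and $L_-$ differ by a crossing change between two different components, and let $L_0$ be either smoothing of that crossing. If two of these three links are null, so is the third.*

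*Proof.* Draw the two strands vertically near the crossing, in such a way that $L_0$ is the horizontal smoothing. Surround them by a horizontal circle $Z$. Give $L_+$ large framings, with $n_1,n_2$ those of the two components involved. We consider three surgeries on $Z$.

The slope $\infty$ gives surgery on $L_+$. One of the slopes $\pm1$ gives surgery on $L_-$, with $n_1$ and $n_2$ changed by one. For the slope $0$, slide the first component over the second along the disk bounded by $Z$. Then $Z$ becomes a $0$-framed meridian of the second component, and cancels it. What remains is surgery on $L_0$, with framing $n_1+n_2+\text{const}$ on the merged component.

All three manifolds are rational homology spheres, since their framings are large. Every sufficiently large framing of each of the three links arises in this way. Now apply Lemma 7.1. ∎

**Proof of Theorem 1.4.** By the Lickorish–Wallace theorem, it suffices to show that every link is null. Unlinks are null by induction on the number of components: the surgeries $\pm1$ on a split unknot do not change the manifold, so Lemma 7.1 applies.

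We proceed by induction on the number of crossings in a diagram. Suppose first that no component crosses itself. Crossing changes then turn the diagram into that of an unlink. Each smoothing has fewer crossings, so by Lemma 7.2 the original link is null.

Otherwise, choose a crossing of a component with itself. Draw it so that its vertical smoothing splits that component in two. Let $L^{(j)}$ be the link with $j$ vertical half-twists in this place, so that $L^{(1)}$ is our link. Let $L^{(\infty)}$ be the horizontal smoothing. Both $L^{(0)}$ and $L^{(\infty)}$ are null by induction.

In $L^{(2)}$, the two twisted strands belong to different components. Changing one of their two crossings gives $L^{(0)}$. The two smoothings of that crossing give $L^{(\infty)}$ and $L^{(1)}$. Lemma 7.2 applied to the first smoothing shows that $L^{(2)}$ is null. Applied to the second, it shows that $L^{(1)}$ is null. ∎

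**Proof of Theorem 1.2.** By Theorems 1.1 and 1.3, the quantity $\frac2{|H_1(Y)|}\sum_{\mathfrak s}\widehat\theta(\mathfrak s)$ is an invariant of Walker type which vanishes on $S^3$. By Theorem 1.4, it equals $\lambda(Y)$. ∎
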